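\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\mumu}{\boldsymbol{\mu}}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Crdim}{Crdim}
\DeclareMathOperator{\RCdim}{RCdim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\PSL}{PSL}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
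\renewcommand\labelenumi{(\roman{enumi})}

\title{Nilpotent subgroups of class two in Cremona groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We relate the embeddings of finite $p$-groups into Cremona groups to the ranks
of bilinear maps. In particular, for $p\ge 2k-2$ the Heisenberg group over the
field of $p^k$ elements embeds into the Cremona group of rank~$n$ if and only if
$n\ge (2k-1)(p-1)$. We find the Jordan constant for $p$-subgroups of class two
in the Cremona group of every rank, and we prove that deciding whether a finite
group embeds into a given Cremona group is NP-hard.

\bigskip
\noindent
2020 MATH. SUBJ. CLASS. 14E07, 14M22, 20D15
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Jordan constants}

Let $\Bbbk$ be an algebraically closed field of characteristic~$0$, and let
$\Cr_n(\Bbbk)=\Bir(\PP^n)$ be the Cremona group of rank~$n$. A basic question
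about this group is which finite groups it contains. It is natural to ask the
same for $\Bir(X)$, where $X$ is any rationally connected variety of
dimension~$n$.

Every finite subgroup of such a group has a normal abelian subgroup whose index
is bounded in terms of~$n$. This is due to J.-P.\,Serre~\cite{Serre} for $n=2$,
and follows from the work of Yu.\,Prokhorov and C.\,Shramov~\cite{PS-RC} and
C.\,Birkar~\cite{Birkar} in general. The best bound, called the \emph{Jordan
constant}, was found for $n=2$ in~\cite{Yasinsky}, and was estimated for $n=3$
in~\cite{PS-constant}. Both papers depend on classification results that have no
counterparts in higher dimensions.

More is known about $p$-groups. Using a fixed point theorem of
O.\,Haution~\cite{Haution-fixed}, J.\,Xu~\cite{Xu} proved that a finite
$p$-subgroup of $\Bir(X)$ is abelian if $p>n+1$. J.\,Koll\'ar and
Z.\,Zhuang~\cite{KZ} obtained the sharp bound $pn/(p-1)$ for the rank of an
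abelian $p$-subgroup; see also~\cite{Loginov} for the classification of abelian
subgroups when $n=3$. It follows from~\cite{Haution-Chern} that any finite
$p$-subgroup has a faithful representation of dimension at most
$np^{\lfloor n/(p-1)\rfloor}$.

Our purpose is to obtain exact answers, in all dimensions, for non-abelian
groups. We do not determine the Jordan constant of the whole group
$\Cr_n(\Bbbk)$. The exact results below concern groups \emph{of class at most
two}, that is, groups whose commutator subgroup is central. For these the Jordan
constant is given by the denominator of the Todd polynomial.

\begin{theorem}\label{theorem:Jordan}
Let $X$ be a rationally connected variety of dimension~$n$, and let
$G\subset\Bir(X)$ be a finite group of class at most two. Then $G$ has a normal
abelian subgroup whose index divides
\[
\prod_{p\ \mathrm{prime}} p^{\lfloor n/(p-1)\rfloor}.
\]
For every $n$ and every prime $p$ the group $\Cr_n(\Bbbk)$ contains a finite
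$p$-group of class at most two in which all abelian subgroups have index at
least $p^{\lfloor n/(p-1)\rfloor}$.
\end{theorem}

\subsection{Cremona dimension}

The index of an abelian subgroup does not decide whether a given group embeds
into $\Cr_n(\Bbbk)$. The finer invariant is the following one
(cf.~\cite{Dolgachev}).

\begin{definition}
The \emph{Cremona dimension} $\Crdim(G)$ of a finite group $G$ is the least $n$
such that $G$ embeds into $\Cr_n(\Bbbk)$. We write $\RCdim(G)$ for the least
dimension of a rationally connected variety $X$ such that $G$ embeds
into~$\Bir(X)$.
\end{definition}

Thus $\RCdim(G)\le\Crdim(G)$. We study these numbers for groups built from
bilinear maps.

\begin{definition}
Let $\beta\colon U\times V\to W$ be a bilinear map of non-zero finite-dimensional
vector spaces over $\F_p$. Its \emph{Heisenberg group} $\HH(\beta)$ is the set
$U\times V\times W$ with the product
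\[
(u,v,w)(u',v',w')=\big(u+u',\,v+v',\,w+w'+\beta(u,v')\big).
\]
The \emph{rank} $\rk(\beta)$ is the least number of terms in an expression
\[
\beta(u,v)=\sum_i a_i(u)\,b_i(v)\,w_i,\qquad a_i\in U^*,\ b_i\in V^*,\ w_i\in W.
\]
We call $\beta$ \emph{concise} if its left and right kernels vanish and its values
span~$W$. If $\beta$ is the multiplication of a finite $\F_p$-algebra $R$, we write
$\HH(R)$ for $\HH(\beta)$; this is the group of unitriangular $3\times 3$-matrices
over~$R$.
\end{definition}

The rank counts the multiplications in the best bilinear algorithm for~$\beta$.
We show that every such algorithm gives an action on a rational variety, so that
\begin{equation}\label{eq:upper}
\Crdim\big(\HH(\beta)\big)\le (p-1)\rk(\beta)
\end{equation}
for concise $\beta$. Our main result says that for products of polynomials no
rationally connected variety does better.

\begin{theorem}\label{theorem:Heisenberg}
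Let $f\in\F_p[t]$ be a monic polynomial of degree $k\ge 1$. Write
$f=f_1\cdots f_s$, where the $f_i$ are powers of distinct monic irreducible
polynomials, and suppose that $p\ge 2\deg f_i-2$ for all~$i$. Then for
$G=\HH\big(\F_p[t]/(f)\big)$ one has
\[
\Crdim(G)=\RCdim(G)=(2k-s)(p-1).
\]
In particular, if $p\ge 2k-2$, then $\HH(\F_{p^k})$ embeds into $\Cr_n(\Bbbk)$ if
and only if $n\ge (2k-1)(p-1)$.
\end{theorem}

The factor $2k-s$ is the one in S.\,Winograd's theorem on the complexity of
multiplication modulo a polynomial~\cite{Winograd}. For comparison, the least
dimension of a faithful representation of $\HH(\F_{p^k})$ is $kp^k$
(cf.~\cite{BMS}), and by~\cite{KM} this is also its essential dimension. For large
$k$ the bound from~\cite{Haution-Chern} quoted above gives about half of the value
in Theorem~\ref{theorem:Heisenberg}.

A second case of equality in~\eqref{eq:upper} is that of maps of small rank. Note
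that $\rk(\beta)\ge\dim W$ for concise $\beta$.

\begin{theorem}\label{theorem:minimal}
Let $\beta\colon U\times V\to W$ be concise, and put $r=\dim W$. If
$\rk(\beta)=r$, then
\[
\Crdim\big(\HH(\beta)\big)=\RCdim\big(\HH(\beta)\big)=r(p-1).
\]
Otherwise $\RCdim\big(\HH(\beta)\big)\ge (r+1)(p-1)$.
\end{theorem}

This has a consequence for the classification problem as a whole.

\begin{corollary}\label{corollary:NP}
Fix a prime $p$. The following problem is NP-hard: given a positive integer $n$
and unitriangular matrices over $\F_p$, decide whether the group they generate
embeds into $\Cr_n(\Bbbk)$. The same holds for the existence of a faithful action
on a rationally connected variety of dimension~$n$.
\end{corollary}

The lower bounds in Theorems~\ref{theorem:Heisenberg} and~\ref{theorem:minimal}
come from one inequality, which applies to finite groups of any kind. Like the
theorem of N.\,Karpenko and A.\,Merkurjev~\cite{KM}, it is stated in terms of
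representations with a prescribed central character. For a central subgroup
$Z\subset G$ and a character $\lambda$ of $Z$, let $\nu(\lambda)$ be the largest
integer such that $p^{\nu(\lambda)}$ divides the dimension of every representation
of $G$ on which $Z$ acts by~$\lambda$. For a positive integer $d$ put
\[
e(d)=d-1+v_p\big((d-1)!\big),
\]
so that $e(d)=d-1$ for $d\le p$.

\begin{theorem}\label{theorem:lower}
Let $G$ be a finite group with a central subgroup $Z\cong\mumu_p^r$, and let
$\lambda_1,\ldots,\lambda_r$ be a basis of the character group of~$Z$. Let
$d_1,\ldots,d_r$ be positive integers such that
\begin{equation}\label{eq:hypothesis}
\nu\big(\lambda_1^{x_1}\cdots\lambda_r^{x_r}\big)>\sum_{j\colon x_j\neq 0}e(d_j)
\end{equation}
for every non-zero $(x_1,\ldots,x_r)\in\F_p^r$. Then
\[
\RCdim(G)\ge (p-1)(d_1+\ldots+d_r).
\]
\end{theorem}

\begin{remark}
Several ideas that we use are not new. The quotient by the center is applied to
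extraspecial groups in~\cite{Dolgachev}, and Theorem~\ref{theorem:Jordan} combines
this device with the fixed point estimate of~\cite{Haution-fixed} and~\cite{KZ}.
Obstructions to linearizing invariant line bundles form the Amitsur subgroup
of~\cite{BCDP}, whose exponent was bounded by means of Hilbert polynomials
in~\cite{DS}. For Theorem~\ref{theorem:lower} we use a Hilbert polynomial in
several variables and keep track of the power of $p$ dividing each of its values.
The way we apply it imitates the substitution method of algebraic complexity
theory.
\end{remark}

\smallskip
The paper is organized as follows. In~\S\ref{section:quotients} we construct line
bundles on quotients by central subgroups and recall the fixed point estimate.
In~\S\ref{section:lower} we prove Theorem~\ref{theorem:lower}.
In~\S\ref{section:monomial} we construct actions on tori and
prove~\eqref{eq:upper}. In~\S\ref{section:Heisenberg} we study the Heisenberg groups
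and the bilinear maps that we need. In~\S\ref{section:proof} we deduce the remaining
results and discuss what is left open.

\smallskip
\textbf{Notation and conventions.}
Varieties are irreducible and defined over~$\Bbbk$. Representations are
finite-dimensional and defined over $\Bbbk$ unless stated otherwise. We write
$\mumu_m$ for a cyclic group of order $m$, and $v_p$ for the $p$-adic valuation. We
fix a primitive $p$-th root of unity $\zeta$, and use it to identify the characters
of an $\F_p$-vector space $W$ with the elements of~$W^*$.

\section{Quotients by central subgroups}
\label{section:quotients}

\subsection{Line bundles}

The following lemma contains all that we use about rationally connected varieties.

\begin{lemma}\label{lemma:bundles}
Let $X$ be a rationally connected variety of dimension~$n$, let $G\subset\Bir(X)$
be a finite group, and let $Z\subset G$ be a central subgroup. Then there is a
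smooth projective variety $Y$ of dimension $n$ with an action of $G$ such that the
following assertions hold.
\begin{enumerate}
\item One has $\chi(Y,\OO_Y)=1$, and $Z$ acts trivially on $Y$.
\item For every character $\lambda$ of $Z$ there is a $G$-linearized line bundle
$\LL_\lambda$ on $Y$ on which $Z$ acts by~$\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $K=\Bbbk(X)$. The group $G/Z$ acts on the field $K^Z$. Let $Y$ be a smooth
projective model of $K^Z$ on which this action is regular
(see~\cite[Lemma-Definition~3.1]{PS-J}). Since $X$ dominates $Y$, the variety $Y$ is
rationally connected. Hence it has no non-zero holomorphic forms of positive degree
(see~\cite[\S\,IV.3]{Kollar}), and $\chi(Y,\OO_Y)=1$ by Hodge symmetry.

The extension $K/K^Z$ is Galois with abelian group $Z$. Therefore, the eigenspace
\[
K_\lambda=\{h\in K\mid z(h)=\lambda(z)h \text{ for all } z\in Z\}
\]
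has dimension one over $K^Z=\Bbbk(Y)$. It is $G$-invariant because $Z$ is central.
Choose a non-zero $h\in K_\lambda$. The elements $g(h)$, $g\in G$, generate a
coherent $\OO_Y$-submodule of the constant sheaf $K_\lambda$. This submodule has rank
one and is $G$-equivariant, and $Z$ acts on it by $\lambda$. Its double dual has the
same properties, and is invertible since $Y$ is smooth. We take it
for~$\LL_\lambda$.
\end{proof}

\subsection{Fixed points}

The next fact is known (see~\cite[\S4]{Haution-fixed}
and~\cite[Proposition~8]{KZ}). We include a proof of the form that we need.

\begin{lemma}\label{lemma:orbit}
Let $B$ be a finite abelian $p$-group acting on a smooth projective variety $Y$ of
dimension $n\ge 1$ with $\chi(Y,\OO_Y)=1$. Then $B$ has an orbit of length at most
$p^{\lfloor n/(p-1)\rfloor}$.
\end{lemma}

\begin{proof}
Call a class in the Chow group of a projective $B$-variety \emph{invariant} if it is
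represented by a $B$-invariant cycle. Equivariant proper push-forwards and flat
pull-backs preserve invariant classes.

So does intersection with $c_1(\LL)$ for a $B$-linearized line bundle $\LL$. Indeed,
let $C$ be the union of the translates of a subvariety. The translates of a non-zero
rational section of $\LL|_C$ span a finite-dimensional representation of $B$. As $B$
is abelian, it contains an eigenvector. This section is non-zero on every component
of $C$, since $B$ permutes the components transitively. Its divisor is a
$B$-invariant cycle representing $c_1(\LL)\cap [C]$.

The Segre classes of the tangent bundle $T_Y$ are compositions of operations of these
three kinds for the projection $\PP(T_Y)\to Y$, and the Chern classes are integral
polynomials in the Segre classes (see~\cite[\S\S3.1--3.2]{Fulton}). Thus every Chern
number of $Y$ is the degree of a $B$-invariant zero-cycle, and so it is divisible by
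the length $p^c$ of a shortest orbit.

By the Riemann--Roch theorem $\chi(Y,\OO_Y)$ is a linear combination of Chern numbers
with the coefficients of the $n$-th Todd polynomial. These have $p$-adic valuation at
least $-\lfloor n/(p-1)\rfloor$, see~\cite[Lemma~1.7.3]{Hirzebruch}. Since
$\chi(Y,\OO_Y)=1$, we get $c\le\lfloor n/(p-1)\rfloor$.
\end{proof}

\begin{corollary}\label{corollary:class-two}
Let $X$ be a rationally connected variety of dimension~$n\ge 1$, and let
$G\subset\Bir(X)$ be a finite $p$-group of class at most two. Then $G$ has a normal
abelian subgroup of index at most $p^{\lfloor n/(p-1)\rfloor}$ that contains the
center of~$G$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lemma:bundles} to the center $Z$ of $G$. The group $G/Z$ is abelian,
so by Lemma~\ref{lemma:orbit} there is a point $y\in Y$ whose stabilizer $A\subset G$
has index at most $p^{\lfloor n/(p-1)\rfloor}$. Since $A\supset Z\supset [G,G]$, the
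subgroup $A$ is normal. The action of $A$ on the fiber of $\LL_\lambda$ at $y$ extends
$\lambda$ to a one-dimensional character of $A$. Hence every character of $Z$ is trivial
on the subgroup $[A,A]\subset Z$, and $A$ is abelian.
\end{proof}

\section{Lower bounds}
\label{section:lower}

\subsection{Interpolation}

For a positive integer $d$ put
\[
S_d=\{x\in\Z\mid 0<x<pd,\ p\nmid x\}.
\]
This set has $(p-1)d$ elements.

\begin{lemma}\label{lemma:Lagrange}
There are rational numbers $c_d(x)$, $x\in\{0\}\cup S_d$, such that $c_d(0)=1$, one has
$v_p\big(c_d(x)\big)\ge -e(d)$ for $x\in S_d$, and
\[
\sum_{x\in\{0\}\cup S_d}c_d(x)F(x)=0
\]
for every polynomial $F\in\Q[t]$ of degree less than $(p-1)d$.
\end{lemma}

\begin{proof}
Lagrange interpolation with the nodes $S_d$ gives the identity with
\[
c_d(x)=-\prod_{y\in S_d\setminus\{x\}}\frac{y}{y-x},\qquad x\in S_d.
\]
The numerators are prime to $p$. Write $x=x_0+pj$ with $0<x_0<p$ and $0\le j<d$. The
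denominators divisible by $p$ are the numbers $p(j'-j)$ with $0\le j'<d$ and $j'\neq j$.
The valuation of their product is
\[
d-1+v_p\big(j!\,(d-1-j)!\big)\le d-1+v_p\big((d-1)!\big)=e(d).\qedhere
\]
\end{proof}

\subsection{Euler characteristics}

We apply this identity in each variable of a Hilbert polynomial.

\begin{proof}[Proof of Theorem~\ref{theorem:lower}]
Suppose that $G\subset\Bir(X)$ for a rationally connected variety $X$ of dimension
\[
n<(p-1)(d_1+\ldots+d_r).
\]
Let $Y$ and $\LL_j=\LL_{\lambda_j}$ be given by Lemma~\ref{lemma:bundles}. For
$x\in\Z^r$ put
\[
F(x)=\chi\big(Y,\LL_1^{\otimes x_1}\otimes\ldots\otimes\LL_r^{\otimes x_r}\big).
\]
By the Riemann--Roch theorem $F$ is a polynomial with rational coefficients of total
degree at most~$n$, and $F(0)=1$. Each cohomology group of the above line bundle is a
representation of $G$ on which $Z$ acts by $\lambda_1^{x_1}\cdots\lambda_r^{x_r}$. Hence
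\begin{equation}\label{eq:divisibility}
v_p\big(F(x)\big)\ge\nu\big(\lambda_1^{x_1}\cdots\lambda_r^{x_r}\big).
\end{equation}

In every monomial of $F$ some variable $x_j$ has exponent less than $(p-1)d_j$.
Applying Lemma~\ref{lemma:Lagrange} in that variable, we obtain
\begin{equation}\label{eq:sum}
\sum_x c_{d_1}(x_1)\cdots c_{d_r}(x_r)\,F(x)=0,
\end{equation}
where $x$ runs over $\prod_j\big(\{0\}\cup S_{d_j}\big)$. The term with $x=0$ equals~$1$.
In any other term the non-zero coordinates of $x$ are prime to $p$. By
Lemma~\ref{lemma:Lagrange} and~\eqref{eq:divisibility} its valuation is at least
\[
\nu\big(\lambda_1^{x_1}\cdots\lambda_r^{x_r}\big)-\sum_{j\colon x_j\neq 0}e(d_j),
\]
which is positive by~\eqref{eq:hypothesis}. Therefore, the left side of~\eqref{eq:sum}
is a $p$-adic unit. This is a contradiction.
\end{proof}

\begin{corollary}\label{corollary:commutator}
If a central subgroup $Z\cong\mumu_p^r$ of a finite group $G$ is contained in $[G,G]$,
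then $\RCdim(G)\ge r(p-1)$.
\end{corollary}

\begin{proof}
The elements of $Z$ have determinant $1$ in every representation of $G$. Thus
$\nu(\lambda)\ge 1$ for all non-trivial $\lambda$, and we can take $d_1=\ldots=d_r=1$ in
Theorem~\ref{theorem:lower}.
\end{proof}

\section{Monomial actions}
\label{section:monomial}

\subsection{One multiplication}

We begin with the group of order $p^3$.

\begin{lemma}\label{lemma:one}
The group $\HH(\F_p)$ acts faithfully on the variety underlying a torus $T$ of dimension
$p-1$, so that its center acts by translations.
\end{lemma}

\begin{proof}
If $p=2$, then $\HH(\F_p)$ is dihedral of order $8$. It acts on $T=\Bbbk^*$ through the
maps $t\mapsto\sqrt{-1}\,t$ and $t\mapsto t^{-1}$, and its center is generated by
$t\mapsto -t$.

Let $p$ be odd, and let $T$ be the group of functions $\F_p\to\Bbbk^*$ modulo constants.
The functions
\[
j\mapsto\zeta^{\,bj(j-1)/2+cj},\qquad b,c\in\F_p,
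\]
form a subgroup $D\subset T$. It is isomorphic to $\F_p^2$, because a polynomial of degree
$1$ or $2$ is not constant on $\F_p$. The shift $j\mapsto j+1$ induces an automorphism
$\sigma$ of $T$ of order $p$, which acts on $D$ by $(b,c)\mapsto (b,c+b)$. The translations
by $D$ together with $\sigma$ generate the group
$D\rtimes\langle\sigma\rangle\cong\HH(\F_p)$. Its center is the subgroup of $D$ given by
$b=0$.
\end{proof}

\subsection{General case}

Now we take one such torus for each multiplication. The group-theoretic part of the
construction is a presentation by subdirect and central products (cf.~\cite{Szabo}).

\begin{proposition}\label{proposition:upper}
Let $E$ and $W$ be finite-dimensional vector spaces over~$\F_p$. Let $a_1,b_1,\ldots,a_m,b_m$
be linear forms spanning $E^*$, and let $w_1,\ldots,w_m$ be vectors spanning $W$. Let
$\Gamma$ be the set $E\times W$ with the product
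\[
(y,w)(y',w')=\Big(y+y',\ w+w'+\sum_{i=1}^m a_i(y)\,b_i(y')\,w_i\Big).
\]
Then $\Crdim(\Gamma)\le m(p-1)$.
\end{proposition}

\begin{proof}
The elements
\[
\big(a_i(y),\,b_i(y),\,c_i\big)_{1\le i\le m},\qquad y\in E,\quad c_1,\ldots,c_m\in\F_p,
\]
form a subgroup $\tilde\Gamma\subset\HH(\F_p)^m$. Such an element determines $y$, since the
forms $a_i$ and $b_i$ span $E^*$. Sending it to $\big(y,\sum c_iw_i\big)$ defines a
homomorphism $\tilde\Gamma\to\Gamma$, which is surjective since the vectors $w_i$ span $W$.
Its kernel $N$ lies in the center of $\HH(\F_p)^m$.

By Lemma~\ref{lemma:one} the group $\tilde\Gamma$ acts faithfully on $T^m$, and $N$ acts by
translations. Hence $T^m/N$ is a torus, and in particular a rational variety, of dimension
$m(p-1)$. By Galois theory the group $\Gamma\cong\tilde\Gamma/N$ acts faithfully on its
function field $\Bbbk(T^m)^N$.
\end{proof}

\begin{corollary}\label{corollary:upper}
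Inequality~\eqref{eq:upper} holds for every concise bilinear map
$\beta\colon U\times V\to W$.
\end{corollary}

\begin{proof}
Write $\beta(u,v)=\sum a_i(u)b_i(v)w_i$ with $\rk(\beta)$ terms. By conciseness the $a_i$ span
$U^*$, the $b_i$ span $V^*$, and the $w_i$ span $W$. Apply
Proposition~\ref{proposition:upper} with $E=U\times V$.
\end{proof}

\section{Heisenberg groups}
\label{section:Heisenberg}

\subsection{Representations}

We regard $U$, $V$, and $W$ as subgroups of $\HH(\beta)$ in the obvious way. The subgroup $W$
is central, and it will play the role of $Z$ in Theorem~\ref{theorem:lower}.

\begin{lemma}\label{lemma:nu}
For $\lambda\in W^*$ the number $\nu(\lambda)$ is at least the rank of the bilinear form
$\lambda\circ\beta$. In particular, if $\beta$ is concise, then $\nu(\lambda)\ge 1$ for
$\lambda\neq 0$.
\end{lemma}

\begin{proof}
Take a representation of $\HH(\beta)$ on which $W$ acts by $\lambda$, and split it into
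eigenspaces of the abelian group $U$. For $u\in U$ and $v\in V$ one has
$uv=vu\cdot\beta(u,v)$ in $\HH(\beta)$. Hence $v$ maps the eigenspace of weight $\psi\in U^*$
isomorphically onto the eigenspace of weight $\psi+\lambda\big(\beta(\cdot,v)\big)$. So the
dimension of an eigenspace is constant along the cosets of a subspace of $U^*$ whose dimension
is the rank of $\lambda\circ\beta$. This gives the first assertion. If the values of $\beta$
span $W$ and $\lambda\neq 0$, then $\lambda\circ\beta\neq 0$, which gives the second one.
\end{proof}

\subsection{Products of polynomials}

Let $f=f_1\cdots f_s$ be a product of powers of distinct monic irreducible polynomials over
$\F_p$. Put
\[
R_i=\F_p[t]/(f_i),\qquad R=\F_p[t]/(f)\cong R_1\times\ldots\times R_s,
\]
and let $k_i=\deg f_i$ and $k=\deg f$. The multiplication of $R$ is concise because $R$ has a
unit.

\begin{lemma}\label{lemma:polynomials-lower}
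If $k_i\le p$ for all $i$, then $\RCdim\big(\HH(R)\big)\ge (2k-s)(p-1)$.
\end{lemma}

\begin{proof}
The ideals of $R_i$ form a chain. Let $\varepsilon_i$ be a non-zero element of the smallest
non-zero ideal. If $\lambda\in R_i^*$, then the kernel of the form $\lambda(uv)$ is an ideal on
which $\lambda$ vanishes. Thus this form is non-degenerate whenever
$\lambda(\varepsilon_i)\neq 0$.

Choose a basis $\lambda_{i,1},\ldots,\lambda_{i,k_i}$ of $R_i^*$ such that
$\lambda_{i,1}(\varepsilon_i)\neq 0$ and $\lambda_{i,j}(\varepsilon_i)=0$ for $j>1$. Put
$d_{i,1}=k_i$, and $d_{i,j}=1$ for $j>1$. Then $e(d_{i,1})=k_i-1$, while $e(d_{i,j})=0$ for
$j>1$.

Consider a non-zero element $\lambda=\sum x_{i,j}\lambda_{i,j}$ of $R^*$, and let $J$ be the set
of indices $i$ with $x_{i,1}\neq 0$. The form $\lambda(uv)$ is non-degenerate on $R_i$ for every
$i\in J$. By Lemma~\ref{lemma:nu} one has
\[
\nu(\lambda)\ge\max\Big(1,\ \sum_{i\in J}k_i\Big)>\sum_{i\in J}(k_i-1).
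\]
This is condition~\eqref{eq:hypothesis}. Since
\[
\sum_{i,j}d_{i,j}=\sum_i(2k_i-1)=2k-s,
\]
the assertion follows from Theorem~\ref{theorem:lower}.
\end{proof}

The group $\HH(\F_{p^k})$ is a Sylow subgroup of $\PSL_3(\F_{p^k})$, so we get the following.

\begin{corollary}
If $k\le p$, then $\RCdim\big(\PSL_3(\F_{p^k})\big)\ge (2k-1)(p-1)$.
\end{corollary}

The matching upper bound for $\HH(R)$ comes from the classical method of multiplying polynomials
by evaluation and interpolation (see e.\,g.~\cite{Winograd}).

\begin{lemma}\label{lemma:polynomials-upper}
If $p\ge 2k_i-2$ for all $i$, then $\Crdim\big(\HH(R)\big)\le (2k-s)(p-1)$.
\end{lemma}

\begin{proof}
Represent two elements of $R_i$ by polynomials of degree less than $k_i$. Their product has degree
at most $2k_i-2$. Therefore, it is a linear function of its coefficient of $t^{2k_i-2}$ and of its
values at $2k_i-2$ distinct points of $\F_p$. Each of these $2k_i-1$ numbers is a linear form in the
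first factor times a linear form in the second one. Reduction modulo $f_i$ is linear, so the
multiplication of $R_i$ has rank at most $2k_i-1$. Hence that of $R$ has rank at most $2k-s$, and
Corollary~\ref{corollary:upper} applies.
\end{proof}

\subsection{Boolean formulas}

Computing the rank of a bilinear map over a finite field is NP-hard by a theorem of
J.\,H{\aa}stad~\cite{Hastad}. We need this for the least possible value of the rank, so we give a
direct reduction.

\begin{lemma}\label{lemma:SAT}
Fix $p$. Let $\Phi$ be a conjunction of $m\ge 1$ clauses of three literals each, where no clause
contains a variable together with its negation. One can construct in polynomial time a concise
bilinear map $\beta\colon U\times U\to W$ such that $\rk(\beta)=\dim W$ if and only if $\Phi$ is
satisfiable.
\end{lemma}

\begin{proof}
Number the occurrences of literals in $\Phi$ by the set $I=\{1,\ldots,3m\}$. Say that $i,j\in I$
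\emph{conflict} if one of the corresponding literals is the negation of the other. Let $L$ be the
space of matrices $M$ over $\F_p$, with rows and columns numbered by $\{0\}\cup I$, that satisfy the
following linear conditions:
\begin{itemize}
\item $M_{ij}=0$ whenever $i$ and $j$ conflict;
\item $M_{0i}=M_{i0}$ for all $i\in I$;
\item the sum of the entries $M_{0i}$ over the three occurrences $i$ in a clause is the same for all
clauses.
\end{itemize}
Denote the latter sum by $\tau(M)$. Then $\tau$ is a non-zero linear form on $L$.

Let $U$ be the space of columns with the basis $\mathbf{e}_0,\ldots,\mathbf{e}_{3m}$. Put $W=L^*$, and
define $\beta$ by $\beta(u,v)(M)=u^{\top}Mv$. The values of $\beta$ span $W$, because they have no
common zero in $L$ other than $0$. The kernels of $\beta$ vanish, because $L$ contains all diagonal
matrices. Thus $\beta$ is concise. An expression for $\beta$ with $\dim W$ terms amounts to a basis of
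$W^*=L$ consisting of matrices of rank one. So $\rk(\beta)=\dim W$ if and only if $L$ is spanned by its
elements of rank one.

The hyperplane $\tau=0$ is spanned by such elements. Indeed, it contains the matrices $yy^{\top}$ for
$y=\mathbf{e}_0+\mathbf{e}_i-\mathbf{e}_j$, where $i\neq j$ belong to one clause. Subtracting a
combination of these from a matrix with $\tau(M)=0$, we can make all entries $M_{0i}=M_{i0}$, $i\in I$,
vanish. What remains is a combination of matrix units that lie in the hyperplane. It is now enough to
show that $L$ contains a matrix $M$ of rank one with $\tau(M)\neq 0$ if and only if $\Phi$ is
satisfiable.

Given such a matrix, every clause contains an occurrence $i$ with $M_{0i}\neq 0$. If $i$ and $j$
conflict, then
\[
M_{0i}M_{0j}=M_{i0}M_{0j}=M_{00}M_{ij}=0.
\]
Hence all literals with $M_{0i}\neq 0$ can be made true simultaneously, and $\Phi$ is satisfiable.
Conversely, given a satisfying assignment, choose one true occurrence in each clause. Let $y$ be the sum
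of $\mathbf{e}_0$ and of the corresponding $m$ basis vectors. Then $yy^{\top}\in L$ and
$\tau(yy^{\top})=1$.
\end{proof}

\section{Proof of the main theorems}
\label{section:proof}

\subsection{Proofs}

It remains to put the lower and the upper bounds together.

\begin{proof}[Proof of Theorem~\ref{theorem:Jordan}]
We may assume that $n\ge 1$. The group $G$ is nilpotent, so it is the product of its Sylow subgroups.
The first assertion follows by applying Corollary~\ref{corollary:class-two} to each of them.

Put $a=\lfloor n/(p-1)\rfloor$. By Lemma~\ref{lemma:one} the group $\HH(\F_p)^a$ acts faithfully on the
rational variety $T^a\times\PP^{n-a(p-1)}$ of dimension $n$. An abelian subgroup projects to a proper
subgroup of each of the $a$ factors, so its index is at least~$p^a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:Heisenberg}]
Since $p\ge 2$, the inequality $p\ge 2k_i-2$ implies that $k_i\le p$. Thus both
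Lemma~\ref{lemma:polynomials-lower} and Lemma~\ref{lemma:polynomials-upper} apply, and
\[
(2k-s)(p-1)\le\RCdim(G)\le\Crdim(G)\le (2k-s)(p-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:minimal}]
The commutator subgroup of $\HH(\beta)$ is $W$. If $\rk(\beta)=r$, the assertion follows from
Corollaries~\ref{corollary:commutator} and~\ref{corollary:upper}.

Suppose that $\rk(\beta)>r$. Then the elements $\lambda\in W^*$ such that $\lambda\circ\beta$ has rank
one do not span $W^*$, since a basis of such elements would give an expression for $\beta$ with $r$
terms. Choose a basis $\lambda_1,\ldots,\lambda_r$ of $W^*$ so that all of them lie in the span of
$\lambda_1,\ldots,\lambda_{r-1}$. By Lemma~\ref{lemma:nu}, for a non-zero
$\lambda=\sum x_j\lambda_j$ one has $\nu(\lambda)\ge 1$, and $\nu(\lambda)\ge 2$ if $x_r\neq 0$. Since
$e(1)=0$ and $e(2)=1$, we can apply Theorem~\ref{theorem:lower} with
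\[
d_1=\ldots=d_{r-1}=1,\qquad d_r=2.
\]
This gives $\RCdim\big(\HH(\beta)\big)\ge (r+1)(p-1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:NP}]
Satisfiability of the formulas in Lemma~\ref{lemma:SAT} is NP-complete. Given such a formula $\Phi$,
construct $\beta$ as in that lemma, and put $n=(p-1)\dim W$. By Theorem~\ref{theorem:minimal}, the group
$\HH(\beta)$ embeds into $\Cr_n(\Bbbk)$ if $\Phi$ is satisfiable. Otherwise it has no faithful action on
a rationally connected variety of dimension~$n$.

Let $(u,v,w)\in\HH(\beta)$ act on $\F_p\oplus U\oplus W$ by
\[
(c,y,z)\mapsto\big(c,\ y+cv,\ z+\beta(u,y)+cw\big).
\]
This is a faithful representation over $\F_p$ by unitriangular matrices. Bases of the three factors of
$\HH(\beta)=U\times U\times W$ generate the group, and their matrices can be written down in polynomial
time.
\end{proof}

\subsection{Concluding remarks}

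Outside the cases above our two bounds need not meet. They still determine the Cremona dimension up to
squaring.

\begin{proposition}
Let $p$ be odd, and let $G$ be a finite group of exponent $p$ whose center coincides with $[G,G]$. Put
$n=\RCdim(G)$. Then
\[
\Crdim(G)\le \frac{n^2}{p-1}.
\]
\end{proposition}

\begin{proof}
We may assume that $G$ is non-trivial. Put $a=\lfloor n/(p-1)\rfloor$, $W=[G,G]$, and $E=G/W$. The
commutator defines an alternating map $\omega\colon E\times E\to W$ with zero kernel whose values
span~$W$. By Corollary~\ref{corollary:commutator} one has $\dim W\le a$. By
Corollary~\ref{corollary:class-two} the map $\omega$ vanishes on a subspace of $E$ of codimension at
most~$a$. Hence each coordinate of $\omega$ is an alternating form of rank at most $2a$, and
\[
\omega=\sum_{i=1}^m (a_i\wedge b_i)\,w_i
\]
with $m\le a^2$. Here the forms $a_i$, $b_i$ span $E^*$, and the vectors $w_i$ span $W$. The group
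$\Gamma$ of Proposition~\ref{proposition:upper} has exponent $p$ and commutator map~$\omega$. A group of
class two and odd prime exponent is determined by its commutator map (see~\cite{Baer}), so that
$G\cong\Gamma$. Therefore, $\Crdim(G)\le a^2(p-1)$.
\end{proof}

\begin{remark}
If $p$ is fixed and $k$ grows, there are not enough points for the interpolation in
Lemma~\ref{lemma:polynomials-upper}. However, the rank of the multiplication of $\F_{p^k}$ over $\F_p$ is
at most $C_pk$ for some constant $C_p$, as one shows by interpolating on curves with many points
(see~\cite{Chudnovsky} and~\cite{Ballet}). So Corollaries~\ref{corollary:commutator}
and~\ref{corollary:upper} give
\[
(p-1)k\le\Crdim\big(\HH(\F_{p^k})\big)\le C_p(p-1)k
\]
for all $p$ and $k$. We do not know the exact value in general.
\end{remark}

\begin{remark}
We do not know whether~\eqref{eq:upper} is an equality for every concise~$\beta$. If it is, then the
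exponent of matrix multiplication can be read off from the finite subgroups of Cremona groups.
Theorem~\ref{theorem:lower} cannot settle this: its bounds are at most linear in the dimensions of $U$,
$V$, and $W$, while the rank can be quadratic in them.
\end{remark}

\end{document}
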